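# Scalar-flat Kähler Surfaces with Mixed-type Ends Beyond the Toric Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any resolution of $\mathbb C^2/\Gamma$, where $\Gamma\subset U(2)$ is a finite group acting freely on $S^3$, and let $D\subset X$ be a compact reduced divisor. We prove that $X\setminus D$ carries a complete scalar-flat Kähler metric with Poincaré type singularity along $D$ and an ALE end if and only if $D$ is smooth. For cyclic $\Gamma$, the ALE end can be replaced by any generalized or exceptional Taub-NUT end. This removes the toric hypothesis from an existence theorem of Feng.

## 1. Introduction

Let $\Gamma\subset U(2)$ be a finite group acting freely on $S^3$, and let $X$ be obtained from the minimal resolution of $\mathbb C^2/\Gamma$ by finitely many blow-ups. If $\Gamma$ is cyclic and every centre is fixed by the torus, then $X$ is a *strictly unbounded* toric surface. Complete scalar-flat Kähler metrics on these surfaces were constructed by Calderbank–Singer [CS] and Abreu–Sena-Dias [AS].

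Feng [F1, Theorem 1.1] added cusps. If $D$ is a union of disjoint compact torus-invariant curves, then $X\setminus D$ has toric scalar-flat Kähler metrics of Poincaré type along $D$. One is asymptotically locally Euclidean (ALE), and a two-parameter family has generalized or exceptional Taub-NUT ends.

These constructions use the torus to make the equation linear. In this article we prove existence without it. The models at infinity are the metrics $\omega_{a,b}$ on $\mathbb C^2$, $a,b\ge0$, recalled in Section 2. They are flat if $a=b=0$, generalized Taub-NUT if $ab>0$, and exceptional Taub-NUT otherwise. Call $(a,b)$ *admissible* for $\Gamma$ in each of the following cases:

- $a=b=0$, and $\Gamma$ is arbitrary;
- $a,b\geq 0$ are arbitrary, and $\Gamma$ is diagonal (every cyclic group is, up to conjugation);
- $a=b$, and $\Gamma$ consists of diagonal and antidiagonal matrices.

**Theorem 1.1** (Theorem 4.5 + Proposition 4.6). *Let $X$ be obtained from the minimal resolution of $\mathbb C^2/\Gamma$ by blowing up finitely many arbitrary, possibly infinitely near, points. Let $D\subset X$ be a compact reduced divisor and let $(a,b)$ be admissible. The following are equivalent.*

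1. *$D$ is smooth, that is, its irreducible components are pairwise disjoint.*
2. *$X\setminus D$ has a complete scalar-flat Kähler metric $\omega$ which is of Poincaré type along $D$ and asymptotic to $\omega_{a,b}$ on the remaining end.*

Here *asymptotic* means that $\omega-\omega_{a,b}$ and all its covariant derivatives tend to zero at infinity, under the identification given by $X\to\mathbb C^2/\Gamma$. For $a=b=0$ we obtain $\nabla^k(\omega-\omega_{0,0})=O(|z|^{-3/2-k})$.

Thus the centres and the divisor need no symmetry, all the ends in [F1] are retained, and non-cyclic groups are allowed. Unlike the toric metrics, ours are not explicit, and we do not prescribe their Kähler class.

For $D=\emptyset$, non-toric ALE metrics were obtained by Kovalev–Singer [KS] on blow-ups of $\mathbb C^2$, by Lock–Viaclovsky [LV] on minimal resolutions, and by Han–Viaclovsky [HV] on deformations. The closest work with cusps is [F2], where the Hwang–Singer metric is glued in at distinct points of a compact manifold. Sektnan [Se] treats blow-ups of Poincaré type manifolds away from the divisor.

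One cannot prove Theorem 1.1 by performing the blow-ups one at a time, since a centre may lie on $D$, which is at infinite distance. We contract $D$ instead, and create the cusps last. The intermediate result is the following.

**Theorem 1.2** (Theorem 4.5). *If $D$ is smooth, the orbifold obtained from $X$ by contracting $D$ has a complete scalar-flat Kähler metric asymptotic to $\omega_{a,b}$.*

The gluing scheme is that of Arezzo–Pacard [AP], in the form given in [Sz, Chapter 8]. There are two new ingredients. The first is an ALE orbifold needed when $\Gamma$ is non-cyclic and $D$ contains the central curve. We obtain it from a metric of Kronheimer by changing the monopole in LeBrun's ansatz. For the underlying local operation see [L2, CT] and compare [Sw]. The second is the linear theory on the Taub-NUT ends, including the exceptional one, where the curvature does not decay.

**Question 1.3.** Which Kähler classes of a non-toric pair $(X,D)$ contain such metrics?

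**Outline of the article.** Section 2 recalls the model metrics. Section 3 constructs the pieces to be glued, and Section 4 proves the theorems. The linear estimates are in the Appendix.

## 2. Preliminaries

All orbifolds have isolated singularities, and local coordinates are taken on uniformizing charts where the group acts linearly. We write $r=|z|$ and $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$, and fix a Hölder exponent $\gamma\in(0,1)$.

**Definition 2.1** ([Au1]). Let $\sigma_j$ be defining sections of the components of $D$, and put $h=\sum_j\log(c-\log|\sigma_j|^2)$ with $c$ large. A Kähler form is of *Poincaré type* along $D$ if near $D$ it equals $\omega_0+i\partial\bar\partial\varphi$ and is quasi-isometric to $\omega_0-i\partial\bar\partial h$. Here $\omega_0$ is a Kähler form smooth across $D$, $\varphi=O(h)$, and all derivatives of $\varphi$ of positive order are bounded for $\omega_0-i\partial\bar\partial h$.

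### 2.1 The scalar curvature operator

Let $\rho$ be the Ricci form. The 4-form $\mathcal S(\omega)=\rho\wedge\omega$ vanishes exactly when $\omega$ is scalar-flat. For $\alpha=i\partial\bar\partial\varphi$,
$$\mathcal S(\omega+\alpha)=\mathcal S(\omega)-P\varphi-i\partial\bar\partial\,\Theta(\alpha),\qquad P\varphi=i\partial\bar\partial\Delta\varphi\wedge\omega-\rho\wedge\alpha, \tag{2.1}$$
where $\Theta(\alpha)=\log\frac{(\omega+\alpha)^2}{\omega^2}\,(\omega+\alpha)-(\operatorname{tr}\alpha)\,\omega$ vanishes to second order in $\alpha$. The operator $P$ is unchanged when $\omega$ is rescaled.

If $\omega$ is scalar-flat, the volume form identifies $P$ with $L=\Delta^2+\langle\rho,i\partial\bar\partial\,\cdot\,\rangle$. Put $\mathcal D=\bar\partial\nabla^{1,0}$. For compactly supported $\varphi$,
$$\int\varphi L\varphi=\int|\mathcal D\varphi|^2=\int|i\partial\bar\partial\varphi|^2-\int R^{j\bar k}\varphi_j\varphi_{\bar k}. \tag{2.2}$$

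Let $C^{k,\gamma}_\delta$ denote the scale-invariant Hölder space of functions of size $r^\delta$. On $\mathbb C^2\setminus0$, the flat operator $\Delta^2:C^{4,\gamma}_\delta\to C^{0,\gamma}_{\delta-4}$ is invertible for $\delta\notin\mathbb Z$ [LM, Sz]. By perturbation, $L$ has a bounded right inverse in these spaces on a small punctured ball, and far out on an ALE end.

### 2.2 LeBrun's ansatz

Suppose that $(s/2+i\theta,y)$ are holomorphic coordinates and that $\omega=i\partial\bar\partial\Phi$ with $\Phi$ independent of $\theta$. Use the moment map $\tau=\Phi_s$ and $y$ as coordinates on the orbit space. Put $U=\tau s-\Phi$ and $W=s_\tau=U_{\tau\tau}$, and define $u$ by $We^u=-U_{y\bar y}$. Then, for invariant $f$,
$$\omega=iW(\partial\tau\wedge\bar\partial\tau+e^u\,dy\wedge d\bar y),\qquad \Delta f=\frac{f_{y\bar y}+(e^uf_\tau)_\tau}{We^u}, \tag{2.3}$$
and $\rho=-i\partial\bar\partial u$. Scalar-flat Kähler metrics of this form correspond to pairs $(s,u)$ with $s_\tau>0$ and
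$$s_{y\bar y}+(e^us_\tau)_\tau=0,\qquad u_{y\bar y}+(e^u)_{\tau\tau}=0; \tag{2.4}$$
see [L2]. Varying $\Phi$ by an invariant function $\varphi$ varies $U$ by $-\varphi$. Linearizing the scalar curvature therefore gives, on invariant functions,
$$L=\frac1{We^u}\,B\,\frac1{We^u}\,A,\qquad A\varphi=\varphi_{y\bar y}+e^u\varphi_{\tau\tau},\quad Bv=v_{y\bar y}+(e^uv)_{\tau\tau}. \tag{2.5}$$

### 2.3 The model metrics

Define $p,q\ge0$ by $|z_1|^2=pe^{a(p-q)}$ and $|z_2|^2=qe^{b(q-p)}$, and set
$$\omega_{a,b}=i\partial\bar\partial\left(p+q+\tfrac12ap^2+\tfrac12bq^2\right),\qquad Q=1+ap+bq.$$
The moment maps are $p(1+bq)$ and $q(1+ap)$. With $\theta_j=\arg z_j$, the metric is
$$Q\Big(\frac{dp^2}{4p}+\frac{dq^2}{4q}\Big)+\frac pQ\big((1+bq)d\theta_1+aq\,d\theta_2\big)^2+\frac qQ\big(bp\,d\theta_1+(1+ap)d\theta_2\big)^2. \tag{2.6}$$
These are the metrics of Donaldson [Do] and Weber [We]. They are complete and scalar-flat, with bounded curvature.

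The *Hwang–Singer metric* [HS, F2] on $\mathbb C^2\setminus0$ is
$$\omega_{HS}=i\partial\bar\partial\Phi_{HS},\qquad\Phi_{HS}=\log r^2+x+\log x,\qquad r^2=xe^{-1/x}.$$
It has $\tau=1+x$, $W=\tau/x^2$ and $e^u=x^2(1+|y|^2)^{-2}$, so it is scalar-flat. At infinity $\Phi_{HS}=r^2+O(\log r)$. Its quotient by the scalar group $\mu_k$ of order $k$ is of Poincaré type along the zero section of $\mathcal O(-k)$. On the cusp the Hopf circles have length comparable to $x$. There, Hölder norms are taken on local covers that unwind these circles.

## 3. Construction of the bubbles

**Definition 3.1.** An *ALE bubble* over $\mathbb C^2/G$ is a scalar-flat Kähler orbifold $(N,\omega_N)$ with a proper map $N\to\mathbb C^2/G$ that is biholomorphic away from the origin. We require that dilations lift to $N$, and that near infinity
$$\omega_N=i\partial\bar\partial(r^2+\psi_N),\qquad\nabla^k\psi_N=O(r^{1/4-k}).$$
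A *cusp bubble* is $((\mathbb C^2\setminus0)/\mu_k,\omega_{HS})$.

Two types of ALE bubble are known.

**Type I.** The group $G$ is diagonal and $N$ is a weighted blow-up, obtained by inserting one ray in the fan. Then $N$ is the quotient of a non-compact weighted projective plane by a finite subgroup of its torus. Apostolov–Rollin [AR, Theorem 1 and Section 3] construct on every such plane a toric scalar-flat Kähler metric with $\psi_N=O(\log r)$.

**Type II.** Here $N=(\mathrm{Bl}_0\mathbb C^2)/G$, with the quotient of LeBrun's $U(2)$-invariant metric on $\mathcal O(-k)$, where $k=|G\cap\mathbb C^*|$; see [L1, LV].

For the third type, let $\Gamma$ be non-cyclic, with image $\bar\Gamma\subset PU(2)$. The quotient map $y:\mathbb P^1\to\mathbb P^1/\bar\Gamma\cong\mathbb P^1$ has three branch values, of orders $m_1,m_2,2$. We place them at $0,\infty,1$. The exceptional divisor of the minimal resolution consists of a central curve $C_0$ and three chains, the *arms*, lying over these values [Br]. A *star resolution* is obtained from the minimal one by successively blowing up nodes of the exceptional divisor.

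**Proposition 3.2 (Type III).** *In a star resolution, let $F$ be the curve of the arm over $y=1$ that meets $C_0$. The orbifold $N$ obtained by contracting all other compact curves has a metric making it an ALE bubble.*

*Proof.* **Step 1: charts.** The group $\mathbb C^*/(\Gamma\cap\mathbb C^*)$ acts on $N$ with two fixed points: the image $o_-$ of $C_0$, and the other end $o_0$ of $F$. Let $F_\infty$ be the non-compact curve over $y=1$. Then $N$ is covered by three invariant open sets $U_j=\tilde U_j/G_j$:

| $j$ | $U_j$ | $\tilde U_j$ | $y$ | weights of $V_j$ |
|---|---|---|---|---|
| $-$ | $N\setminus F_\infty$ | $\mathbb C^2$ | $\xi_1^{m_1}\xi_2^{-m_2}$ | $(m_2,m_1)$ |
| $0$ | $\{\lvert y-1\rvert<\frac12\}\setminus o_-$ | $\{\lvert\xi_1^2\xi_2\rvert<\frac12\}$ | $1+\xi_1^2\xi_2$ | $(-1,2)$ |
| $+$ | $N\setminus F$ | $\mathbb C^2\setminus0$ | $y([\xi])$ | $(1,1)$ |

Here $V_j$ is the diagonal linear vector field with the stated weights. The action is generated by $V_j/d_j$ for some $d_j>0$.

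To check the first two rows, note that a star resolution is locally toric over the $y$-line, and the local models are glued by a line bundle. It is therefore toric over the disc about $1$. It also becomes toric globally if we delete all components over $y=1$ except $F$, since only the special fibres over $0,\infty$ then remain. Take $(0,1)$ as the ray of $C_0$, and $y$ or $y-1$ as the character $(1,0)$. The first entry of a ray is then the order of that function along the corresponding curve. So $U_-$ has rays $(m_1,*),(-m_2,*)$, and $U_0$ has rays $(1,*),(2,*)$. This gives the table.

Let $K_j$ be the group generated by $G_j$ and the rotations $e^{itV_j}$. For $j=-,0$ it is the group of diagonal unitary matrices preserving $y$. For $j=+$ it is the preimage of $\bar\Gamma$ in $U(2)$. Hence $\tilde U_j$, $y$, $V_j$ and $K_j$ depend only on $\bar\Gamma$.

**Step 2: a Ricci-flat companion.** Let $\Gamma'\subset SU(2)$ be the preimage of $\bar\Gamma$. Define $N',U'_j,d'_j$ in the same way from the minimal resolution of $\mathbb C^2/\Gamma'$. Then $N'$ is Kronheimer's hyperkähler quotient with parameter $(\zeta,0,0)$, where $\zeta$ vanishes on all simple roots except that of $F$ [Kr, CSl]. It therefore has a circle-invariant Ricci-flat orbifold Kähler form $\omega'$, with moment map $\tau$.

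On $\mathbb C^2\setminus0$ these quotient forms depend smoothly on $\zeta$, and dilations rescale $\zeta$ quadratically. Thus $\omega'=\omega_{0,0}+O(r^{-2})$, with the corresponding bounds on derivatives.

**Step 3: matching the charts.** Both $U'_j/S^1$ and $U_j/S^1$ equal $\tilde U_j/K_j$. This gives bijections $\iota_j:U'_j/S^1\to U_j/S^1$ preserving $y$. If $s,s'$ are local coordinates on $N,N'$ as in Section 2.2, extended along the orbits, then
$$\partial_{s'}(s\circ\iota_j)=\lambda_j:=d_j/d'_j>0.$$
On an overlap of two charts, each fibre of $y$ is a single orbit. Hence $t_{jk}=s\circ\iota_j-s\circ\iota_k$ does not depend on the choice of $s$. The $t_{jk}$ form a cocycle of invariant pluriharmonic functions on $N'$.

A partition of unity gives invariant functions $f^0_j$ with $f^0_k-f^0_j=t_{jk}$ and $f_+^0=0$ near infinity. The functions $\Delta f^0_j$ patch to a compactly supported function on $N'$. Subtracting its Green potential, we get invariant *harmonic* functions $f_j$ on $U_j'$ such that
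$$\hat s=s\circ\iota_j+f_j\ \text{ is independent of }j,\qquad\nabla^kf_+=O(r^{-2-k}).$$

**Step 4: positivity.** The function $\lambda=\partial_{s'}\hat s=\lambda_j+\partial_{s'}f_j$ is smooth on $N'$. It equals $\lambda_-$ and $\lambda_0$ at the two fixed points, and tends to $\lambda_+$ at infinity.

Away from the fixed points, write $\omega'$ as in (2.3), with data $W',u$. Both $s'$ and $\hat s$ are harmonic, so both satisfy the first equation of (2.4). Differentiating in $\tau$ gives $B(W')=B(\lambda W')=0$. Thus $\lambda$ satisfies an elliptic equation with no zeroth order term. By the strong maximum principle, $\lambda\ge\min_j\lambda_j>0$.

**Step 5: the metric.** On $\tilde U_j$ put $f=f_j/\lambda_j$ and $\mu=1+\partial_{s'}f=\lambda/\lambda_j$. Let $T$ move each point along the flow of $\partial_{s'}$ for time $f$. Since $\mu$ has a positive lower bound, $T$ is a local diffeomorphism and is bijective on each flow line. So it is a diffeomorphism.

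The pair $(s'+f,u)$ solves (2.4). It defines a scalar-flat Kähler form $\tilde\omega_j$ away from the fixed point, and substitution in (2.3) gives
$$T^*\tilde\omega_j=\mu\,\omega'-d\tau\wedge\operatorname{Im}\partial f. \tag{3.1}$$
The right side is smooth, and equals $\omega'$ at a fixed point. So $\tilde\omega_j$ is a Kähler form on all of $\tilde U_j$. It is $K_j$-invariant, and therefore descends to $U_j$.

With respect to the circle action of $N$, the form $\lambda_j\tilde\omega_j$ is given by (2.3) with data $(\hat s,u)$. These data do not depend on $j$, so the forms patch to a scalar-flat Kähler form $\omega$ on $N$.

**Step 6: asymptotics.** By (3.1), $\alpha=\omega/\lambda_+-\omega_{0,0}$ is $O(r^{-2})$ with derivatives. It is circle-invariant, and its moment map is $O(\log r)$. Integrating the moment map in $\log r^2$ gives $\psi=O(\log^2r)$ such that $\alpha-i\partial\bar\partial\psi$ is pulled back from $\mathbb P^1$. Such a form has a potential $c\log r+(\text{a function on }\mathbb P^1)$. Hence $\omega/\lambda_+$ satisfies Definition 3.1. ∎

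These three types suffice.

**Lemma 3.3.** *Let $D\subset X$ be smooth and compact, and let $Y$ be its contraction. Then $Y\to\mathbb C^2/\Gamma$ is a composition of maps $M_{i+1}\to M_i$, each an isomorphism away from one point and a bubble of Type I, II or III in suitable coordinates near that point. For any Hermitian metric on $M_i$, the coordinates can be chosen unitary at the origin.*

*Proof.* A negative definite chain of smooth rational curves has a toric neighbourhood. Indeed, attach a transversal curve germ at each end and successively contract $(-1)$-curves. This leaves a Hirzebruch–Jung string [BHPV, III.5] or a smooth point, with the two germs as coordinate axes, and the contractions are undone by blowing up nodes. So any map between contractions of a chain is toric. Inserting its rays one at a time factors it into maps of Type I.

We use induction on the number of blow-ups. Call a blow-up *free* if its centre is not a node of the union of the compact curves.

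Suppose no blow-up is free. If $\Gamma$ is cyclic, the compact curves form a chain and we are done. Otherwise $X$ is a star resolution. If $C_0\not\subset D$, then $Y$ maps to the bubble $N$ of Type II. If $C_0\subset D$, then $F\not\subset D$ because $D$ is smooth, so $Y$ maps to the bubble $N$ of Type III. In both cases the exceptional fibres of $X\to N$ are chains, and we are done.

Now suppose some blow-up is free, and let $o$ be the centre of the last one. Reorder the later blow-ups so that those over $o$, including the blow-up of $o$ itself, come last. They form a map $X\to\bar X$, and $o$ lies on at most one compact curve $C\subset\bar X$. All further centres over $o$ are nodes. Hence the fibre over $o$ is a chain, and it remains a chain when the proper transform of $C$ is added.

The push-forward $\bar D$ of $D$ is smooth, so the induction hypothesis applies to its contraction $\bar Y$. The map $Y\to\bar Y$ is an isomorphism except over the image of $o$. The fibre of $X$ over that point is one of the two chains just described. This completes the induction.

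It remains to choose the coordinates. Types II and III are described in terms of the minimal resolution, so any linearizing coordinates will do. For Type I with $G$ not scalar, the axes are orthogonal for every invariant Hermitian form. If $G$ is scalar, number the coordinates so that the weight of $z_1$ is at least that of $z_2$. The substitution $z_2\mapsto z_2+cz_1$ preserves the weighted blow-up, and makes the axes orthogonal for suitable $c$. Finally rescale each coordinate. ∎

## 4. Construction of the metrics of Poincaré type

We isolate a property that survives gluing, so that the construction can be iterated.

**Definition 4.1.** A scalar-flat Kähler orbifold $(M,\omega)$ is *unobstructed* if there are Banach spaces $\mathcal E$ of functions and $\mathcal F$ of 4-forms such that:

1. $\mathcal E\subset C^{4,\gamma}_{loc}$ and $\mathcal F\subset C^{0,\gamma}_{loc}$ continuously, and they contain all compactly supported elements of these classes;
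2. $\sup|i\partial\bar\partial\varphi|\le C\|\varphi\|_{\mathcal E}$, and $\varphi\mapsto\mathcal S(\omega+i\partial\bar\partial\varphi)$ is smooth from a neighbourhood of $0\in\mathcal E$ to $\mathcal F$;
3. $P:\mathcal E\to\mathcal F$ has a bounded right inverse.

**Proposition 4.2.** *If $(a,b)$ is admissible, then $(\mathbb C^2/\Gamma,\omega_{a,b})$ is unobstructed, with $i\partial\bar\partial\varphi$ bounded in $C^{2,\gamma}$ and tending to zero at infinity for all $\varphi\in\mathcal E$. For $a=b=0$ one can take $\mathcal E=C^{4,\gamma}_{1/2}$.*

For a bubble $N$, let $\mathcal E_N$ and $\mathcal F_N$ be the Hölder spaces that equal $C^{4,\gamma}_{1/2}$ and $C^{0,\gamma}_{-7/2}$ on the ALE end.

On a cusp we must let the limiting round sphere move. For a trace-free Hermitian matrix $H$, put $\Psi_H(z)=\Phi_{HS}(e^Hz)-\Phi_{HS}(z)$. Its linear part in $H$ is $\dot\Psi_H=2(1+x)\langle Hz,z\rangle/r^2$. On the cusp we define
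$$\mathcal F_N=x^{1/2}C^{0,\gamma},\qquad\mathcal E_N=\mathbb R\oplus\{\dot\Psi_H\}\oplus x^{1/2}C^{4,\gamma}.$$
If $\varphi$ has component $\dot\Psi_H$, let $\varphi^\sharp$ be $\varphi$ plus a fixed cut-off of $\Psi_H-\dot\Psi_H$ to the cusp. If there is no cusp, put $\varphi^\sharp=\varphi$.

Deep in the cusp, $\omega_N+i\partial\bar\partial\varphi^\sharp$ differs from the scalar-flat form $(e^H)^*\omega_{HS}$ by a potential in $x^{1/2}C^{4,\gamma}$. So $\varphi\mapsto\mathcal S(\omega_N+i\partial\bar\partial\varphi^\sharp)$ is smooth from a neighbourhood of $0\in\mathcal E_N$ to $\mathcal F_N$, with derivative $-P$ at $0$.

**Proposition 4.3.** *For every bubble, $P:\mathcal E_N\to\mathcal F_N$ has a bounded right inverse.*

Both propositions are proved in the Appendix.

**Theorem 4.4.** *Let $(M,\omega)$ be unobstructed. At each of finitely many points $o_i$, choose coordinates unitary at the origin and a bubble for the local group. Let $\hat M$ be obtained by replacing a neighbourhood of each $o_i$ with its preimage in the bubble. Then $\hat M$ has a scalar-flat Kähler form $\hat\omega$ with these properties.*

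- *Away from the $o_i$, it is $\omega+i\partial\bar\partial\varphi$ with $\varphi\in\mathcal E$ arbitrarily small.*
- *On each cusp, it is a multiple of $\omega_{HS}+i\partial\bar\partial\varphi'$ with $\varphi'$ small in $C^{4,\gamma}$.*
- *If there are no cusp bubbles, $(\hat M,\hat\omega)$ is unobstructed.*

*Proof.* Near $o_i$ write $\omega=i\partial\bar\partial(r^2+\psi_M)$ with $\psi_M=O(r^3)$. Let $\chi$ be a cut-off at scale $\epsilon^{2/3}$, equal to $0$ for $r\le\epsilon^{2/3}$ and $1$ for $r\ge2\epsilon^{2/3}$. Join $\omega$ to the rescaled forms $\epsilon^2\omega_N$ by
$$\omega_\epsilon=i\partial\bar\partial\big(r^2+\chi\psi_M+(1-\chi)\epsilon^2\psi_N(z/\epsilon)\big).$$

Let $\mathcal E^*,\mathcal F^*$ agree with $\mathcal E,\mathcal F$ away from the $o_i$, and with $C^{4,\gamma}_{1/2},C^{0,\gamma}_{-7/2}$ near them. For a 4-form on $\hat M$ set
$$\|f\|=\|\chi f\|_{\mathcal F^*}+\epsilon^{-1/2}\|(1-\chi)f\|_{\mathcal F_N},$$
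where the last term is computed in the coordinate $z/\epsilon$ and summed over the bubbles. Define $\|\varphi\|'$ in the same way for functions. Fix cut-offs $\chi_i$, independent of $\epsilon$ and equal to $1$ near $o_i$, and put
$$\|\varphi\|=\inf_c\Big(|c|+\big\|\varphi-\sum c_i\chi_i\big\|'\Big).$$
We solve $\mathcal T(\varphi):=\mathcal S(\omega_\epsilon+i\partial\bar\partial\varphi^\sharp)=0$. All constants below are independent of $\epsilon$.

*The error.* The form $\mathcal T(0)$ is supported where $r\sim\epsilon^{2/3}$. There the potential differs from $r^2$ by $O(r^3+\epsilon^{7/4}r^{1/4})=O(\epsilon^{23/12})$. Dividing by the weight $r^{1/2}$ gives $\|\mathcal T(0)\|\le C\epsilon^{19/12}$.

*The nonlinear terms.* On the necks, $|i\partial\bar\partial\varphi|\le Cr^{-3/2}\|\varphi\|\le C\epsilon^{-3/2}\|\varphi\|$, with scaled derivatives. Use (2.1) on the necks, scaling on the bubbles, and Definition 4.1(2) on the rest of $M$. It follows that $\mathcal T$ is smooth on a ball of radius $c\epsilon^{3/2}$, with $\|\mathcal T''\|\le C\epsilon^{-3/2}$ there.

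*The linear operator.* Given $g\in\mathcal F^*$, solve $P_\omega\varphi=g$ on small punctured balls and cut off. The remainder lies in $\mathcal F$, so we can apply the right inverse on $M$. Separating the values at the $o_i$, we get a solution $\varphi^*+\sum c_i\chi_i$ with $\|\varphi^*\|_{\mathcal E^*}+|c|\le C\|g\|_{\mathcal F^*}$.

Given $f$ on $\hat M$, apply this to $g=\chi f$, and solve $P_{\omega_N}\varphi_N=(1-\chi)f$ by Proposition 4.3. Choose cut-offs with $|r^k\nabla^k\beta_j|\le C_k/|\log\epsilon|$ for $k\geq1$, such that

- $\beta_1=1$ for $r\ge\epsilon^{2/3}$ and $\beta_1=0$ for $r\le\epsilon^{5/6}$;
- $\beta_2=1$ for $r\le2\epsilon^{2/3}$ and $\beta_2=0$ for $r\ge\epsilon^{1/2}$.

The operator $\mathcal Gf=\beta_1\varphi^*+\sum c_i\chi_i+\beta_2\varphi_N$ is uniformly bounded. The error $P_{\omega_\epsilon}\mathcal Gf-f$ is supported in $\epsilon^{5/6}\le r\le\epsilon^{1/2}$. There all three metrics are Euclidean up to $o(1)$ in scaled norms, and the commutators with $\beta_j$ are $O(1/|\log\epsilon|)$. So $P_{\omega_\epsilon}\mathcal G=1+o(1)$, and $\mathcal T'(0)=-P_{\omega_\epsilon}$ has a uniformly bounded right inverse.

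Since $19/12>3/2$, the contraction mapping principle gives a zero $\varphi$ of $\mathcal T$ with $\|\varphi\|=O(\epsilon^{19/12})$. The resulting form differs from $\omega_\epsilon$ by $O(\epsilon^{1/12})$, so it is positive, and it is smooth by elliptic regularity. Also $\mathcal T'(\varphi)-\mathcal T'(0)=O(\epsilon^{1/12})$, so $\mathcal T'(\varphi)$ has a bounded right inverse. This proves the last assertion, with the spaces just defined. ∎

**Theorem 4.5.** *Let $D\subset X$ be smooth and compact, with contraction $Y$, and let $(a,b)$ be admissible. Then $Y$ and $X\setminus D$ have complete scalar-flat Kähler metrics asymptotic to $\omega_{a,b}$. The metric on $X\setminus D$ is of Poincaré type along $D$.*

*Proof.* Start from Proposition 4.2, and apply Theorem 4.4 to each map of Lemma 3.3 in turn. This gives an unobstructed metric on $Y$.

A component of $D$ is a rational curve of self-intersection $-k$ for some $k\geq1$, and it contracts to a point modelled on $\mathbb C^2/\mu_k$. Apply Theorem 4.4 once more, with a cusp bubble at each of these points. This gives a scalar-flat Kähler metric on $X\setminus D$.

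On each end the metric is quasi-isometric to the model, so it is complete. Elliptic regularity, on local covers at the cusps and on rescaled annuli at an ALE end, bounds the higher derivatives. Thus the metric is of Poincaré type. Its decay at infinity follows from Proposition 4.2 and interpolation. ∎

The converse is a local version of an obstruction of Auvray [Au2]. The compact curves of $X$ have simple normal crossings, so a non-smooth $D$ has a node.

**Proposition 4.6.** *No scalar-flat Kähler metric is of Poincaré type near a node of $D$.*

*Proof.* Such a metric $\omega$ is quasi-isometric to a product $\omega_P$ of two cusps, normalized by $\rho(\omega_P)=-\omega_P$. Then $h=\log(\omega^2/\omega_P^2)$ is bounded, and $\Delta_\omega h=-\operatorname{tr}_\omega\omega_P\le-c<0$.

Put $t_j=\log(-\log|z_j|^2)$ and $h_T=\sum_j(1+(t_j-T)^2)^{1/2}$. Then $\Delta_\omega h_T\le C$ independently of $T$. Fix $0<\eta<c/C$. For large $T$, the function $h+\eta h_T$ has an interior minimum in the punctured bidisc. Its Laplacian is negative there, a contradiction. ∎

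**Example 4.7.** For every finite set $S\subset\mathbb C^2$ and all $a,b\ge0$, the complement $\mathbb C^2\setminus S$ has a complete scalar-flat Kähler metric asymptotic to $\omega_{a,b}$, with a cusp at each puncture. One may also blow up $\mathcal O(-k)$ at any number of points of the zero section and put a cusp along its proper transform, or put a cusp along the central curve of the $E_8$ resolution.

## 5. Appendix: The linearized equation on the ends

In this section $\|\cdot\|$ is the $L^2$ norm, and $Z$ denotes a $(1,0)$ vector field.

**Lemma 5.1.** *Let $w>0$ be a continuous function on a connected scalar-flat Kähler orbifold. Suppose that $\|wZ\|\le C\|\bar\partial Z\|$ for compactly supported $Z$ vanishing on a fixed compact set. Suppose also that no holomorphic $Z\ne0$ has $wZ\in L^2$. Then the inequality holds for all compactly supported $Z$, with a larger constant.*

*Consequently, if $|\int f\psi|\le c\|\mathcal D\psi\|$ for all $\psi\in C^\infty_c$, then $L\varphi=f$ has a solution, linear in $f$, with $\|w\nabla\varphi\|+\|\mathcal D\varphi\|\le Cc$.*

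*Proof.* Cutting off gives $\|wZ\|\le C\|\bar\partial Z\|+C\|Z\|_{L^2(K)}$ for a compact set $K$. Suppose $\|wZ_n\|=1$ and $\|\bar\partial Z_n\|\to0$. By ellipticity and Rellich's theorem, a subsequence converges on $K$, and hence in the weighted norm. The limit is holomorphic and non-zero, a contradiction. For the last statement, apply the Riesz theorem in the completion of $C_c^\infty$ under $\|\mathcal D\cdot\|$. ∎

We also use the standard inequality for compactly supported functions of one complex variable,
$$\int\psi_{\zeta\bar\zeta}|f|^2e^\psi\le\int|f_{\bar\zeta}|^2e^\psi. \tag{5.1}$$

### 5.1 Proof of Proposition 4.3

Take $w=1/r$ on the ALE end and $w=1$ on the cusp. On the ALE end, the inequality in Lemma 5.1 is the Euclidean Hardy inequality for the components of $Z$.

On the cusp write $z=e^\zeta(1,y)$ with $\zeta=s/2+i\theta$ and $|y|\le1$; the other half of $\mathbb P^1$ is symmetric. The metric is quasi-isometric to $s^{-2}|d\zeta|^2+|dy|^2$. For $Z=f\partial_\zeta+h\partial_y$, it suffices to have
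$$\int|h|^2s^{-2}\le C\int|h_{\bar\zeta}|^2,\qquad\int|f|^2s^{-4}\le C\int|f_{\bar\zeta}|^2s^{-2}$$
on each cylinder $y=\text{const}$. These are Hardy's inequality and (5.1) with $e^\psi=s^{-2}$.

A holomorphic field on the ALE end extends to $\mathbb C^2$ by Hartogs' theorem, and it vanishes if $Z/r\in L^2$. So Lemma 5.1 applies.

Let $f\in\mathcal F_N$. Solving on the ALE end and cutting off, we may assume that $f=0$ for $r\ge r_0$. Solving there with weight $-1/2$ also produces $\varphi_0=\log r+O(r^{-1/2})$, supported on that end, with $L\varphi_0$ compactly supported. By Stokes' theorem $\int L\varphi_0\ne0$. So we may further assume that $\int f=0$.

The Poincaré inequality holds on $\{r\le r_0\}$, including the cusp, where the volume decays exponentially with distance. It gives the hypothesis on $f$ in Lemma 5.1. We obtain a solution of $L\varphi=f$ which is in $L^2$ on the cusp and has $\nabla\varphi/r\in L^2$ at infinity. Elliptic estimates on annuli give $\nabla^k\varphi=O(r^{-k})$ for $k\geq1$. Hence $\varphi\in C^{4,\gamma}_{1/2}$ at infinity.

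On the cusp, elliptic estimates on local covers give $\varphi\in x^{-1/2}C^{4,\gamma}$. As in [Se, F2], split $\varphi=\varphi^0+\varphi^\perp$, where $\varphi^0$ is the average over Hopf circles. These have length $O(x)$, so $\varphi^\perp=O(x^{1/2})$. Schauder estimates then give $\varphi^\perp\in x^{1/2}C^{4,\gamma}$.

For the invariant part, (2.5) reads $L=\tau^{-1}B\tau^{-1}A$, where after removing a common factor
$$A\varphi=x^2\varphi_{xx}+\Delta_{S^2}\varphi,\qquad Bv=(x^2v)_{xx}+\Delta_{S^2}v.$$
These operators are elliptic and translation-invariant in $\log x$. On spherical harmonics $Y_\ell$ of degree $\ell$, their indicial roots are $\ell+1,-\ell$ and $\ell-1,-\ell-2$ respectively. The only root in $[-\frac12,\frac12]$ is $0$. It is simple, and occurs with $\ell=0$ for $A$ and $\ell=1$ for $B$. By the theory of cylindrical ends [LM], we get successively
$$\tau^{-1}A\varphi^0=Y_1+O(x^{1/2}),\qquad\varphi^0=c-\tfrac12Y_1+O(x^{1/2}),$$
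with Hölder estimates. Every $Y_1$ is the limit of some $\dot\Psi_H$, so $\varphi\in\mathcal E_N$. All the steps are linear and bounded. ∎

Applied to the trivial bubble $N=\mathbb C^2/\Gamma$, this also proves Proposition 4.2 for $a=b=0$. In the two remaining cases we work on $\mathbb C^2$ and then average over $\Gamma$.

### 5.2 Proof of Proposition 4.2 when $ab>0$

For a function $f(p,q)$, the entries of $i\partial\bar\partial f$ in the unitary frame given by (2.6) are
$$f_{1\bar1}=\frac{(pf_p)_p}Q-\frac{apf_p-bqf_q}{Q^2},\quad f_{2\bar2}=\frac{(qf_q)_q}Q+\frac{apf_p-bqf_q}{Q^2},\quad f_{1\bar2}=\frac{\sqrt{pq}\,f_{pq}}Q. \tag{5.2}$$
The volume form is $Q\,dp\,dq\,d\theta_1d\theta_2$. The Ricci form is $(a-b)\,i\partial\bar\partial(p-q)$, with eigenvalues $\pm(a-b)Q^{-2}$.

From (2.6), $|d\theta_1|^2\le C+1/(pQ)$ and $|d\theta_2|^2\le C+1/(qQ)$. So the torus orbits have no short closed geodesics outside a fixed tube about the axes. Since the curvature is bounded, unit balls have volume bounded below, and the metric has bounded geometry.

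*Coercivity.* The function $h=(p+q)^{-1/2}$ satisfies $-\Delta h=h/(4Q(p+q))$. This gives the Hardy inequality $\|f/Q\|\le C\|\nabla f\|$. The curvature of $\Lambda^2T^{1,0}$ is trace-free, so $\|\nabla\sigma\|^2=2\|\bar\partial\sigma\|^2$ for its compactly supported sections, just as for functions. In both cases Kato's inequality gives
$$\|\sigma/Q\|\le C\|\bar\partial\sigma\|. \tag{5.3}$$
As $|\nabla Q|$ is bounded, cutting off extends (5.3) to all $\sigma$ with $\sigma/Q\in L^2$.

Let $V=az_1\partial_1-bz_2\partial_2$. Then $|V|^2=(a^2p+b^2q)/Q$ is bounded, and bounded below outside a ball. The Hamiltonian of $V$ is $ap-bq$, so (5.2) gives $|\nabla V|\le C/Q$.

For compactly supported $Z$ vanishing on that ball, write $Z=fV+Z^\perp$ with $Z^\perp\perp V$. Applying (5.3) to $Z\wedge V$ gives $\|Z^\perp/Q\|\le C\|\bar\partial Z\|$. Next, $|\bar\partial f|\le C(|\bar\partial Z|+|Z^\perp|/Q)$, so (5.3) also controls $\|f/Q\|$.

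If $Z$ is holomorphic with $Z/Q\in L^2$, then (5.3) forces $Z\wedge V=0$. So $Z=fV$ with $f$ entire, and (5.3) forces $f=0$. Lemma 5.1 and (2.2) now give
$$\|\nabla\psi/Q\|+\|i\partial\bar\partial\psi\|\le C\|\mathcal D\psi\|,\qquad\psi\in C^\infty_c. \tag{5.4}$$

*A fundamental solution.* Direct computation with (5.2) gives
$$Lp=-2bQ^{-4},\qquad Lq=-2aQ^{-4},\qquad L\log(p+q)=2abQ^{-4}.$$
So $\log(p+q)+\frac12(ap+bq)$ lies in the kernel of $L$ away from the origin, where it behaves like $\log r^2$. Cut it off near the origin to get $\varphi_0$. Then $L\varphi_0$ has compact support and non-zero integral, and $i\partial\bar\partial\varphi_0=O(1/Q)$ lies in $L^4$.

*The spaces.* Let $\mathcal F_1$ consist of those $f\in C^{0,\gamma}$ for which $\psi\mapsto\int f\psi$ is bounded with respect to $\|\mathcal D\psi\|$. Put
$$\mathcal F=\mathcal F_1+\mathbb R\,L\varphi_0,\qquad\mathcal E=\{\varphi:\ i\partial\bar\partial\varphi\in L^4\cap C^{2,\gamma},\ \ Q^{-2}\nabla\varphi\in L^2,\ \ L\varphi\in\mathcal F\},$$
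with the natural norms, including $|\varphi(0)|$. By (5.4) and the Poincaré inequality on balls, $\mathcal F_1$ contains the compactly supported functions of integral zero. So condition (1) of Definition 4.1 holds.

The map $\Theta$ is smooth near $0$ from $L^4\cap C^{2,\gamma}$ to $L^2\cap C^{2,\gamma}$. By (5.4), $i\partial\bar\partial$ maps the latter space into $\mathcal F_1$. This gives (2).

For (3), let $f\in\mathcal F_1$. Lemma 5.1 and (5.4) give a solution with $\alpha=i\partial\bar\partial\varphi\in L^2$. We have $\Delta\operatorname{tr}\alpha=f-\langle\rho,\alpha\rangle$, and the Hodge Laplacian of $\alpha$ is a constant multiple of $i\partial\bar\partial\operatorname{tr}\alpha$. Interior estimates for this system bound $\alpha$ in $C^{2,\gamma}$, uniformly on unit balls. The same estimates apply to $\varphi_0$. This gives (3). Finally, elements of $L^4\cap C^{2,\gamma}$ tend to zero at infinity. ∎

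### 5.3 Proof of Proposition 4.2 in the exceptional case

By symmetry and scaling, take $(a,b)=(1,0)$. Put $y=z_2$ and $R=(1+p+|y|^2)^{1/2}$. Now $Q=1+p$, and the metric is
$$Q\Big(\frac{dp^2}{4p}+|dy|^2\Big)+\frac pQ(d\theta_1+q\,d\theta_2)^2.$$
Translations of $y$ lift to isometries, and the geometry is bounded. We split functions into their $\theta_1$-average and a part of average zero.

*The part of average zero.* We claim that $\|Z\|\le C\|\bar\partial Z\|$ for compactly supported $Z$ of average zero. The line subbundle $\mathcal V$ spanned by $\partial_1$ has bounded second fundamental form. So it suffices to prove the inequality for sections $\sigma$ of $\mathcal V$ and of $T^{1,0}/\mathcal V$, in each Fourier mode $m\ne0$.

The invariant frames $z_1\partial_1$ and $[\partial_y]$ have squared norms $p/Q$ and $Q$. Use the Bochner formula and $|\nabla\sigma|^2\ge\frac Q{2p}|\nabla_{\partial_{\theta_1}}\sigma|^2$. For the two bundles respectively, we get
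$$2\|\bar\partial\sigma\|^2\ge\int\Big(\frac Q{2p}\big(m+Q^{-2}\big)^2-Q^{-3}\Big)|\sigma|^2,$$
$$2\|\bar\partial\sigma\|^2\ge\int\Big(\frac Q{2p}\big(m+pQ^{-2}\big)^2+Q^{-3}\Big)|\sigma|^2.$$
The brackets are at least $\frac14$, except for the first when $m=-1$, which is at least $\frac12-2/Q$. In that case $\sigma=f(p,y)\partial_1$, with $|\partial_1|^2=e^{|y|^2-p}/Q$. Applying (5.1) in the variable $y$, at fixed $p$, gives $\|\bar\partial\sigma\|^2\ge\int|\sigma|^2/Q$. The claim follows.

For $\varphi$ of average zero we have $\|\varphi\|\le\|\partial_{\theta_1}\varphi\|\le C\|\nabla\varphi\|$. Together with the claim and (2.2), this gives $\|\varphi\|_{H^2}\le C\|\mathcal D\varphi\|$. So $L:H^2\to H^{-2}$ is invertible on such functions. Since $R$ has bounded derivatives, the same holds for $e^{\kappa R}Le^{-\kappa R}$ when $\kappa>0$ is small. By elliptic estimates, $L$ is an isomorphism between the average-zero subspaces
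$$\mathcal E_\perp\subset e^{-\kappa R}(H^4\cap C^{4,\gamma}),\qquad\mathcal F_\perp\subset e^{-\kappa R}(L^2\cap C^{0,\gamma}).$$

*The invariant part.* Regard invariant functions as functions of $(\xi,y)\in\mathbb R^2\times\mathbb C$, with $p=|\xi|^2$. Take Hölder norms on Euclidean balls of radius $\frac12\sqrt Q$, rescaled to unit size. On these balls $Q^4L$ is uniformly elliptic, and $Q^2\,i\partial\bar\partial$ has bounded coefficients in a unitary frame. Define
$$\mathcal F_0=Q^{-4}R^{-3}C^{0,\gamma},\qquad\mathcal E_0=\{\varphi=O(R^{1/2}):\ i\partial\bar\partial\varphi\in Q^{-1}R^{-3/2}C^{2,\gamma},\ L\varphi\in\mathcal F_0\}.$$
Put $\mathcal E=\mathcal E_0\oplus\mathcal E_\perp$ and $\mathcal F=\mathcal F_0\oplus\mathcal F_\perp$. For $\varphi\in\mathcal E_0$, the nonlinear term in (2.1) has size $Q^{-2}(Q^{-1}R^{-3/2})^2$, so it lies in $\mathcal F_0$. Terms involving $\mathcal E_\perp$ lie in $e^{-\kappa R}(L^2\cap C^{0,\gamma})\subset\mathcal F$. So conditions (1) and (2) hold.

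It remains to solve $L\varphi=f$ for $f\in\mathcal F_0$. In (2.5) we have $\tau=e^u=p$ and $We^u=Q$. If we now write $p=|\xi|^2$ with $\xi\in\mathbb R^4$, then $4B$ is the Laplacian of $\mathbb R^6$. Moreover $A(p\psi)=pB\psi$.

First solve $Bv=Qf$ by the Newton potential. The source is $O(Q^{-3}R^{-3})$, which is integrable on $\mathbb R^6$. Splitting the integral at distance $R/2$ gives
$$|v|\le C(R^{-4}+Q^{-1}R^{-3}).$$
For $p\le1$, Schauder estimates give $v=O(R^{-3})$ in $C^{2,\gamma}$.

Next solve $(\varphi_1)_{y\bar y}=v(0,y)$ on $\mathbb C$ by the logarithmic potential. Then $|\varphi_1|\le C\log(2+|y|)$ and $|\nabla^2\varphi_1|\le C(1+|y|)^{-2}$.

Finally, $k=(Qv-v(0,y))/p$ is Hölder continuous, and
$$|k|\le CQ^{-1}(1+|y|)^{-2}\le C|\xi|^{-7/4}|y|^{-7/4}.$$
The Newton potential of the last expression is homogeneous of degree $-3/2$. It is bounded on the unit sphere because $7/4<2$. As $k$ is also bounded, $B\psi=k$ has a solution $\psi=O(R^{-3/2})$.

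Put $\varphi=\varphi_1+p\psi$. Then $A\varphi=Qv$, so $L\varphi=f$ for $p>0$. The function $\varphi$ is $C^2$, and the divisor $\{p=0\}$ is removable for bounded solutions of Poisson's equation. Applying this to $\Delta\varphi$ shows that $L\varphi=f$ everywhere.

On each ball of radius $\frac12\sqrt Q$, the function $\varphi$ differs from an affine function of $y$ by $O(QR^{-3/2})$. To see this for $\varphi_1$, use its Hessian bound if $|y|\ge\sqrt Q$, and its logarithmic bound otherwise. Affine functions of $y$ are pluriharmonic, so the rescaled Schauder estimates give $\|\varphi\|_{\mathcal E_0}\le C\|f\|_{\mathcal F_0}$. This proves (3). ∎

## References

[AS] M. Abreu, R. Sena-Dias, *Scalar-flat Kähler metrics on non-compact symplectic toric 4-manifolds*, Ann. Global Anal. Geom. 41 (2012).

[AR] V. Apostolov, Y. Rollin, *ALE scalar-flat Kähler metrics on non-compact weighted projective spaces*, Math. Ann. 367 (2017); arXiv:1510.02226.

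[AP] C. Arezzo, F. Pacard, *Blowing up and desingularizing constant scalar curvature Kähler manifolds*, Acta Math. 196 (2006).

[Au1] H. Auvray, *The space of Poincaré type Kähler metrics on the complement of a divisor*, J. Reine Angew. Math. 722 (2017).

[Au2] H. Auvray, *Metrics of Poincaré type with constant scalar curvature: a topological constraint*, J. London Math. Soc. 87 (2013).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).

[CS] D. Calderbank, M. Singer, *Einstein metrics and complex singularities*, Invent. Math. 156 (2004).

[CT] D. Calderbank, P. Tod, *Einstein metrics, hypercomplex structures and the Toda field equation*, arXiv:math/9911121.

[CSl] H. Cassens, P. Slodowy, *On Kleinian singularities and quivers*, in *Singularities*, Progr. Math. 162, 1998.

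[Do] S. Donaldson, *Constant scalar curvature metrics on toric surfaces*, Geom. Funct. Anal. 19 (2009).

[F1] Y. Feng, *Examples of toric scalar-flat Kähler surfaces with mixed-type ends*, arXiv:2411.01459.

[F2] Y. Feng, *A gluing construction of constant scalar curvature Kähler metrics of Poincaré type*, arXiv:2405.11952.

[HV] J. Han, J. Viaclovsky, *Existence and compactness theory for ALE scalar-flat Kähler surfaces*, arXiv:1901.05611.

[HS] A. Hwang, M. Singer, *A momentum construction for circle-invariant Kähler metrics*, Trans. Amer. Math. Soc. 354 (2002).

[KS] A. Kovalev, M. Singer, *Gluing theorems for complete anti-self-dual spaces*, Geom. Funct. Anal. 11 (2001).

[Kr] P. Kronheimer, *The construction of ALE spaces as hyper-Kähler quotients* and *A Torelli-type theorem for gravitational instantons*, J. Differential Geom. 29 (1989).

[L1] C. LeBrun, *Counter-examples to the generalized positive action conjecture*, Comm. Math. Phys. 118 (1988).

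[L2] C. LeBrun, *Explicit self-dual metrics on $\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$*, J. Differential Geom. 34 (1991).

[LV] M. Lock, J. Viaclovsky, *A smörgåsbord of scalar-flat Kähler ALE surfaces*, J. Reine Angew. Math. 746 (2019).

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[Se] L. M. Sektnan, *Blowing up extremal Poincaré type manifolds*, Math. Res. Lett. 30 (2023).

[Sw] A. Swann, *Twisting Hermitian and hypercomplex geometries*, Duke Math. J. 155 (2010).

[Sz] G. Székelyhidi, *An Introduction to Extremal Kähler Metrics*, Grad. Stud. Math. 152, AMS, 2014.

[We] B. Weber, *Generalized Kähler Taub-NUT metrics and two exceptional instantons*, Comm. Anal. Geom. 30 (2022).
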